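\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dom}{dom}

\title{Partial functions as Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cieliebak,
Gonz\'alez-Prieto and Miranda that every computable function is a
return map of a Reeb flow on any prescribed contact $3$-manifold. The
proof uses only bump functions and Darboux's theorem, and it applies to
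every partial function $f:\N\dashrightarrow\N$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Moore~\cite{Moore}, the usual way to make a smooth
dynamical system compute has been to let it imitate a Turing machine.
The tape becomes a point of a Cantor set, and each instruction becomes
an affine map. If one is interested only in the relation between input
and output, then the object to be realized is the \emph{computable
function} $f:\N\dashrightarrow\N$ of the machine, whose domain $\dom f$
consists of the inputs on which it halts.

A flow has an input--output relation of the same kind. If $D$ is an
embedded disk transverse to the flow, the \emph{first return map}
$\Phi:D\dashrightarrow D$ sends a point to the next intersection of its
forward orbit with $D$, whenever there is one. Placing the tapes, and
with them the natural numbers, on the square Cantor set in $D$, we can
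ask whether $\Phi|_\N=f$. As for a Turing machine, the output is read
from the right half of the tape (see Definition~\ref{def:computes}).

The flows in this note are Reeb flows. A $1$-form $\beta$ on a
$3$-manifold is a \emph{contact form} if $\beta\wedge d\beta$ has no
zeros. Its kernel is a coorientable \emph{contact structure}, and its
\emph{Reeb field} is the generator $R$ of $\ker d\beta$ with
$\beta(R)=1$. Cieliebak, Gonz\'alez-Prieto and
Miranda~\cite[Theorem~1]{CGM} proved that each computable function is
the return map of some Reeb flow for any given contact structure. We
give a short proof of their theorem, in the following stronger form.

\begin{thmIntro}\label{thm:main}
Every coorientable contact $3$-manifold $(M,\xi)$ admits an embedding
$D\into M$ of the closed unit disk with the following property. For
each partial function $f:\N\dashrightarrow\N$, in particular for each
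computable one, there is a contact form $\beta$ on $M$ with
$\ker\beta=\xi$ whose Reeb flow is transverse to $D$ and has a first
return map satisfying $\Phi|_\N=f$.

Moreover, $d\beta$ restricts to the standard area form on $D$, and if
$f$ is injective, then $\Phi(n)=f(n)$ as points of $D$ for all
$n\in\dom f$.
\end{thmIntro}

The encoding $\N\subset D$ is the one of~\cite{CGM}. Neither it nor the
embedding of $D$ depends on $f$.

The idea is to let a saddle magnify a tiny displacement. Each encoded
integer is isolated from the others. Hence a single smooth function can
store, at the point encoding $n$, the code of $f(n)$ divided by
$9^{N_n}$, provided that $N_n$ grows fast enough. Two shears move the
point $n$ to exactly this distance from the stable axis of the saddle
$(x,y)\mapsto(9x,y/9)$. After $N_n$ iterations the point leaves the
saddle and lands in $D$ at the code of $f(n)$. If $f(n)$ is undefined
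we store $0$, and the point never leaves. We suspend this map of the
plane to a Reeb flow on a solid torus, which an explicit formula embeds
into a Darboux ball. Since $D$ is only a part of a cross section of the
solid torus, an orbit may go around many times before its first return.

To our knowledge, the proof in~\cite{CGM} is the only earlier one.
Following~\cite{GMP}, it makes a Turing machine reversible by Bennett's
theorem and thickens its state graph to a handlebody. It then realizes
the handlebody in $(M,\xi)$ by means of theorems of Moser, Smale, Gray
and Giroux, and of Eliashberg's classification of tight contact
structures on the ball. None of these steps is needed here. On the
other hand, our flow looks up the values of $f$ instead of running a
machine step by step, and we do not reprove the results of~\cite{CGM}
on general handlebodies. For computable $f$, our model form is
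nevertheless computable (\S\ref{ss:computable}).

The ingredients have precedents. Magnifying a small perturbation of a
homoclinic tangency by a long passage near the saddle is a standard
technique, see~\cite{GTS,Kaloshin}. Smooth systems with one prescribed
orbit for each input appear in~\cite{CMP}, inspired by~\cite{KCG}, and
Euler flows that decide some non-computable languages
in~\cite{Cardona}. The suspension of a Hamiltonian to a contact form is
well known, see e.g.~\cite{AGZ,CMPP}. Cardona, Miranda, Peralta-Salas
and Presas~\cite{CMPP} implant it into an arbitrary contact
$3$-manifold using Gray's theorem. The formula that replaces this step
in Lemma~\ref{lem:contact} is a contact version of the classical graph
of a Hamiltonian in time--energy phase space, compare~\cite{Edtmair}.

\section{Tapes and partial functions}

\subsection{The square Cantor set}\label{ss:Cantor}

We follow the conventions of~\cite[\S\S2.2, 2.4, 3.2]{CGM}, up to a
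translation of the plane. A \emph{tape} is a sequence
$w\in\{0,1\}^\Z$ with finitely many nonzero entries. Let $D\subset\R^2$
be the closed unit disk centered at $(5/2,1/2)$. We identify $w$ with
the point
\[
  \Bigl(2+2\sum_{i\ge0}w_i3^{-i-1},\;2\sum_{i\ge1}w_{-i}3^{-i}\Bigr)
\]
of the square Cantor set in the concentric square
$[2,3]\times[0,1]\subset D$.

Write $n\in\N$ in binary as $n=\sum_{i=0}^{\ell}a_i2^i$, with
$\ell=\ell(n)\ge0$ minimal, so that $\ell(n)\le n$. The \emph{tape of
$n$} has $w_{2i}=a_i$ and $w_{2i+1}=1$ for $0\le i\le\ell$, and zeros
elsewhere. This identifies $n$ with a point
\[
  (p_n,0)\in D,\qquad 2\le p_n\le3.
\]

\begin{defn}\label{def:computes}
For a partial map $\Phi:D\dashrightarrow D$ we write $\Phi|_\N=f$ if
$\Phi(n)$ is defined exactly for $n\in\dom f$, and is then a tape that
agrees with the tape of $f(n)$ at all positions $i\ge0$.
\end{defn}

In particular, the number $\sum_{i\ge0}w_{2i}2^i$ that~\cite{CGM} reads
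off from the tape $w=\Phi(n)$ equals $f(n)$. As
in~\cite[\S2.2]{CGM}, the negative positions of the output are
unconstrained. This cannot be avoided for non-injective $f$, because
first return maps are injective.

\subsection{Smooth interpolation}

\begin{lem}\label{lem:interpolation}
Given numbers $0\le c_n\le9^{-n^2}$, $n\in\N$, there is a smooth
function $g:\R\to[0,2]$ that vanishes on $(-\infty,1]$ and satisfies
$g(p_n)=c_n$ for all $n$.
\end{lem}

\begin{proof}
Let $m\ne n$, and let $i$ be the first position at which their tapes
differ. Then $i\le2\ell(n)+3$. Indeed, if $\ell(m)>\ell(n)$ the tapes
differ at position $2\ell(n)+3$, and otherwise both vanish beyond
position $2\ell(n)+1$. Hence
\[
  |p_m-p_n|\ge2\cdot3^{-i-1}-2\sum_{j>i}3^{-j-1}=3^{-i-1}\ge9^{-n-2}.
\]
Fix a smooth $\chi:\R\to[0,1]$ supported in $(-1,1)$ with $\chi(0)=1$,
and set
\[
  \chi_n(s):=\chi\bigl(9^{n+2}(s-p_n)\bigr),\qquad
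  g:=\sum_{n}c_n\chi_n.
\]
The $j$-th derivative of the $n$-th term is bounded by
$9^{j(n+2)-n^2}\sup|\chi^{(j)}|$. This is summable in $n$ for each $j$,
so $g$ is smooth, and $0\le g\le\sum_n9^{-n^2}\le2$. Finally, $\chi_n$
equals $1$ at $p_n$, and it vanishes on $(-\infty,1]$ and at every
$p_m$ with $m\neq n$.
\end{proof}

\section{Plane maps and contact forms}

The Hamiltonian vector field of a function $H$ on $\R^2$ is
$X_H=-H_y\,\p_x+H_x\,\p_y$, where the subscripts $x,y$ denote partial
derivatives.

\subsection{Partial functions as plane maps}\label{ss:plane}

Let $f:\N\dashrightarrow\N$ be a partial function. For $n\in\dom f$
choose an integer $N_n>n^2+f(n)^2$ and put $\eps_n:=9^{-N_n}p_{f(n)}$.
For $n\notin\dom f$ put $N_n:=\infty$ and $\eps_n:=0$.
Lemma~\ref{lem:interpolation} provides a function $g$ with
\[
  g(p_n)=\eps_n\qquad\text{for all }n\in\N.
\]
If $f$ is not injective, set $h:=0$. If $f$ is injective, apply the
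lemma once more, with $c_{f(n)}=9^{-N_n}p_n$ and $c_m=0$ for $m$
outside the image of $f$, to get a function $h$ with
\[
  h(p_{f(n)})=9^{-N_n}p_n\qquad\text{for all }n\in\dom f.
\]
(The function $h$ serves only for the last assertion of
Theorem~\ref{thm:main}.) Fix a smooth function $u:\R\to\R$ with
$u(s)=0$ for $s\le1$ and $u(s)=s$ for $s\ge2$. Consider the following
Hamiltonians and their time-$1$ maps:
\begin{align*}
  H_1&=\textstyle\int_0^xu, & \psi_1(x,y)&=(x,\;y+u(x)),\\
  H_2&=\textstyle\int_0^y(u-g), & \psi_2(x,y)&=(x-u(y)+g(y),\;y),\\
  H_3&=-xy\log9, & \psi_3(x,y)&=(9x,\;y/9),\\
  H_4&=\textstyle-\int_0^xh, & \psi_4(x,y)&=(x,\;y-h(x)).
\end{align*}
To run these four flows one after the other, fix a smooth function
$\sigma\ge0$ supported in $(0,1)$ with integral $1$, and let
\begin{equation}\label{eq:H}
  H(x,y,t):=\sum_{j=1}^4\sigma(t-j)\,H_j(x,y),\qquad 0\le t\le2\pi.
\end{equation}
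This function vanishes near $t=0$ and $t=2\pi$, so it is smooth on
$\R^2\times S^1$, where $S^1=\R/2\pi\Z$. Its time-$2\pi$ map is
$\psi:=\psi_4\circ\psi_3\circ\psi_2\circ\psi_1$.

\begin{lem}\label{lem:plane}
Let $n\in\N$ and $N=N_n$.
\begin{enumerate}
\item[(a)] $\psi^k(p_n,0)\notin D$ for $1\le k<N$.
\item[(b)] If $n\in\dom f$, then $\psi^N(p_n,0)\in D$ is a tape that
  agrees with the tape of $f(n)$ at all positions $i\ge0$. It equals
  $(p_{f(n)},0)$ if $f$ is injective.
\item[(c)] The trajectory of $X_H$ starting at $(p_n,0)$ at time $0$
  stays in $[0,3]^2$ up to time $2\pi N$ (forever if $N=\infty$).
\end{enumerate}
\end{lem}

\begin{proof}
Set $q_k:=(9^k\eps_n,9^{-k}p_n)$, so that $\psi_3(q_k)=q_{k+1}$. Since
$u(p_n)=p_n$, we have
\[
  (p_n,0)\stackrel{\psi_1}\longmapsto(p_n,p_n)
  \stackrel{\psi_2}\longmapsto(\eps_n,p_n)=q_0.
\]
For $1\le k<N$ the point $q_k$ lies in $[0,1/3]^2$. This square is
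disjoint from $D$, and the vector fields of $H_1$, $H_2$, $H_4$ vanish
on it. Thus $\psi^k(p_n,0)=q_k$ for $1\le k<N$, which gives (a).

If $N<\infty$, it follows that
\[
  \psi^N(p_n,0)=\psi_4(q_N)
  =\bigl(p_{f(n)},\;9^{-N}p_n-h(p_{f(n)})\bigr).
\]
The second coordinate is $0$ if $f$ is injective, and $9^{-N}p_n$
otherwise. Like $p_n$ itself, the number $9^{-N}p_n<1$ has a finite
ternary expansion with digits $0$ and $2$, so it encodes the negative
half of a tape. This gives (b).

The trajectory in (c) consists of the segments from $(p_n,0)$ to
$(p_n,p_n)$ to $q_0$, the arc $s\mapsto(9^s\eps_n,9^{-s}p_n)$ for $s$
between $0$ and $N$, and, if $N<\infty$, the segment from $q_N$ to
$\psi_4(q_N)$. All of these lie in $[0,3]^2$.
\end{proof}

\subsection{Contact realization of Hamiltonian flows}

We use Darboux's theorem~\cite[Theorem~2.5.1]{Geiges}: near any point,
a contact form on a $3$-manifold equals $dz+x_1\,dx_2$ in suitable
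coordinates centered at that point. With polar coordinates $(r,\theta)$
in the $(x_1,x_2)$-plane we have
$dz+r^2d\theta=d(z-x_1x_2)+2x_1\,dx_2$, so we may take $dz+r^2d\theta$
as the local model instead.

Let $V:=[-1,4]^2\times S^1$, with coordinates $(x,y,t)$.

\begin{lem}\label{lem:contact}
Let $H:\R^2\times S^1\to\R$ be smooth, let $K$ be a constant with
$K>|H|+6|H_y|$ on $V$, and set
\[
  \alpha:=(5-y)\,dx+(K-H)\,dt.
\]
\begin{enumerate}
\item[(a)] The form $\alpha$ is a contact form on $V$, and its Reeb
  field is a positive multiple of $Y:=\p_t+X_H$.
\item[(b)] For each coorientable contact $3$-manifold $(M,\xi)$ there
  are an embedding $\phi:V\into M$ and a contact form $\beta$ on $M$
  with $\ker\beta=\xi$ and $\phi^*\beta=\alpha$. For fixed $K$, the
  restriction of $\phi$ to $\{t=0\}$ can be taken to be the same for
  all $H$ vanishing on $\{t=0\}$.
\end{enumerate}
\end{lem}

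\begin{proof}
(a) The form $d\alpha=dx\wedge dy-dH\wedge dt$ is the contraction of
$dx\wedge dy\wedge dt$ with $Y$, so its kernel is spanned by $Y$.
Since $1\le5-y\le6$ on $V$, we have
\[
  \alpha(Y)=K-H-(5-y)H_y>0.
\]

(b) The function $\rho:=(K-H)/(5-y)$ satisfies $0<\rho<2K$ and
$\rho_y=\alpha(Y)/(5-y)^2>0$ on $V$. Therefore the formula
\[
  \iota(x,y,t):=(r,\theta,z)=(\sqrt\rho,\;t,\;x)
\]
defines an injective immersion, hence an embedding, of $V$ into $\R^3$
with cylindrical coordinates. It satisfies
\[
  \iota^*(dz+r^2d\theta)=dx+\rho\,dt=\frac{\alpha}{5-y}.
\]
Choose a contact form $\beta_0$ defining $\xi$ and a Darboux chart
$F:U\into M$, where $0\in U\subset\R^3$ and
$F^*\beta_0=dz+r^2d\theta$. The dilation
$S(r,\theta,z)=(\delta r,\theta,\delta^2z)$ multiplies $dz+r^2d\theta$
by $\delta^2$. For small $\delta>0$ it maps the set
$\{r^2\le2K,\ |z|\le4\}\supset\iota(V)$ into $U$. Then
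$\phi:=F\circ S\circ\iota$ is an embedding with
$\phi^*\beta_0=\delta^2\alpha/(5-y)$.

The same formula embeds a neighbourhood of the compact set $V$. So a
cutoff yields a smooth positive function $\mu$ on $M$ with
$\mu\circ\phi=(5-y)/\delta^2$ on $V$, and $\beta:=\mu\beta_0$ is the
required form. The last assertion holds because $F$ and $\delta$ do not
depend on $H$, and $\rho=K/(5-y)$ wherever $H=0$.
\end{proof}

\section{From partial functions to Reeb flows}

\subsection{Proof of Theorem~\ref{thm:main}}

Given $f$, let $H$ be the Hamiltonian~\eqref{eq:H}. As $0\le g,h\le2$,
the functions $H$ and $H_y$ are bounded on $V$ independently of $f$.
We can thus apply Lemma~\ref{lem:contact} with the same $K$ for all
$f$, and obtain $\phi$ and $\beta$. We embed $D\subset[-1,4]^2$ into
$M$ by $(x,y)\mapsto\phi(x,y,0)$, which does not depend on $f$. The
form $d\beta$ restricts to $dx\wedge dy$ on $D$, so the Reeb field is
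transverse to $D$.

Let $n\in\N$. By Lemma~\ref{lem:plane}(c), the orbit of $Y$ through
$(p_n,0,0)$ stays in the interior of $V$ up to time $2\pi N_n$. By
Lemma~\ref{lem:contact}(a), $\phi$ maps this piece of orbit to an
initial piece of the forward Reeb orbit of $n$. If $N_n=\infty$ it is
the entire forward Reeb orbit, because $\alpha(Y)$ has a positive lower
bound on $V$. The orbit of $Y$ meets $\{t=0\}$ successively in the
points $\psi^k(p_n,0)$. By Lemma~\ref{lem:plane}(a), the Reeb orbit
therefore never returns to $D$ if $n\notin\dom f$. If $n\in\dom f$,
then parts (a) and (b) show that its first return is
$\Phi(n)=\psi^{N_n}(p_n,0)$ and that this point has the asserted form.
\qed

\subsection{Computability of the model}\label{ss:computable}

The proof is complete, and it did not use that $f$ is computable. When
$f$ is computable, the construction can be made effective even though
$\dom f$ may be undecidable. The device, going back to
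Myhill~\cite{Myhill} (see also~\cite{PR}), is to make each bump smaller
the longer the corresponding computation takes. We call a smooth
function \emph{computable} if an algorithm evaluates any given
derivative of it to any given accuracy from approximations of the
argument.

\begin{lem}
If $f$ is computable, then $H$, and hence the coefficients of
$\alpha=\phi^*\beta$, can be chosen to be computable.
\end{lem}

\begin{proof}
Take $K$ to be an integer and $\chi,u,\sigma$ to be computable. Fix a
Turing machine for $f$, let $\tau(n)$ be its running time on
$n\in\dom f$, and choose
\[
  N_n:=1+n^2+f(n)^2+n+\tau(n).
\]
We have $g=\sum9^{-N_n}p_{f(n)}\chi_n$, and either $h=0$ or
$h=\sum9^{-N_n}p_n\chi_{f(n)}$, with sums over $n\in\dom f$. Since
$j(m+2)-m^2\le j^2+2j$ for all $m$, the $j$-th derivative of the
$n$-th term of either sum is bounded by $C_j9^{-n-\tau(n)}$, where
$C_j=9^{j^2+2j}\sup|\chi^{(j)}|$. Running the machine for $k$ steps on
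each input $n\le k$ produces all terms with $n\le k$ and
$\tau(n)\le k$. The remaining terms contribute at most $C_j9^{-k}$ to
the $j$-th derivative. So $g$ and $h$ are computable, and so are their
primitives and $H$.
\end{proof}

\subsection{Undecidable recurrence and closed orbits}

We close with an application of the last assertion of
Theorem~\ref{thm:main}.

\begin{cor}
Let $(M,\xi)$ be a coorientable contact $3$-manifold and $A\subset\N$
any set. There is a contact form defining $\xi$, with Reeb flow
transverse to $D$, such that the points $n\in A$ lie on pairwise
distinct closed Reeb orbits, while the forward orbits of the points
$n\in\N\setminus A$ never return to $D$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the identity function with domain $A$.
It is injective, so each $n\in A$ is a fixed point of $\Phi$. Its orbit
is thus closed and meets $D$ in no other point.
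\end{proof}

\begin{rem}
If $A$ is the halting set of a universal Turing machine, we obtain a
Reeb flow with a computable model, an undecidable return problem, and
infinitely many closed orbits. This should be compared
with~\cite[\S4.6]{CGM}, where infinitely many closed orbits are
obtained from a Bernoulli shift.
\end{rem}

\end{document}
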